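\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator\des{des}
\DeclareMathOperator\dist{dist}

\title{Every log-concave distribution is a limit of\\ descent distributions of linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The polynomial that counts the linear extensions of a labeled poset by descents can have nonreal zeros, but Brenti conjectured that its coefficients are always log-concave. We show that this conjecture cannot be strengthened: up to translation, every log-concave probability distribution on the integers is a limit of descent distributions in total variation. After an exponential tilt, the same is true for naturally labeled graded posets, simultaneously for their descent polynomials, $\gamma$-vectors and order polynomials. For order polynomials this determines the possible limits exactly. We deduce that every log-concave density is a limit law for the number of descents, and that the unimodality conjecture for labeled posets implies Stanley's inequality for linear extensions.
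\end{abstract}

\section{Introduction}

\subsection{Descent polynomials of labeled posets}

A {\em labeled poset} is a finite set $P$ of integers with a partial order $\prec$, which need not agree with the usual order $<$. A {\em linear extension} of $P$ is a word $\pi=\pi_1\dots\pi_n$ that lists each element once, with $u$ to the left of $v$ whenever $u\prec v$. Let $\cL(P)$ be the set of these words, and let $\des(\pi)$ be the number of indices $i$ with $\pi_i>\pi_{i+1}$. The {\em descent polynomial} of $P$ is
$$W_P(t)=\sum_{\pi\in\cL(P)}t^{\des(\pi)}=\sum_k w_k(P)\,t^k.$$
For example, if $P=\{1,2,3\}$ has the single relation $1\prec2$, then $\cL(P)=\{123,132,312\}$ and $W_P(t)=1+2t$. We call $P$ {\em naturally labeled} if $u\prec v$ implies $u<v$. In that case $W_P$ depends only on the underlying poset, and it is the $h^*$-polynomial of the order polytope. We call $P$ {\em graded} if all its maximal chains have the same size.

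Antichains give the Eulerian polynomials $A_n(t)$, and naturally labeled products of two chains give the generalized Narayana polynomials $N_{n,k}(t)$. Elizalde~\cite{elizalde} proved that the descent polynomial of canon permutations equals $A_n(t)N_{n,k}(t)$. His generalized descents of rectangular tableaux are the ordinary descents for certain labelings of a product of two chains, and Beck and Deligeorgaki~\cite{beck} observed that $A_n(t)N_{n,k}(t)$ is itself the descent polynomial of a graded poset.

All these polynomials have only real zeros; see~\cite{brenti}. Real-rootedness says a great deal about a distribution. It gives log-concavity, infinitely many further polynomial inequalities, and a central limit theorem as soon as the variance tends to infinity~\cite{harper}. The Neggers--Stanley conjecture~\cite{neggers,brenti} predicted that $W_P$ is always real-rooted. This holds for disjoint unions of naturally labeled chains~\cite{simion} and for series-parallel posets~\cite{wagner}, and it has recently been proved for generalized snake posets~\cite{braun} and zigzag posets~\cite{torres}. It was disproved in general by Br\"and\'en~\cite{branden_counter}, and for natural labelings by Stembridge~\cite{stembridge}. The following weaker statement survived.

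\begin{conjecture}[Brenti~\cite{brenti}]\label{conj:brenti}
For every labeled poset $P$, the coefficients of $W_P$ are log-concave with no internal zeros. In particular, they are unimodal.
\end{conjecture}

Unimodality is known for naturally labeled graded posets~\cite{reiner,branden_sign}, and Alexandersson and Jal~\cite{alexandersson} proved ultra-log-concavity for naturally labeled posets of width two.

The counterexamples in~\cite{branden_counter,stembridge} leave open how much else survives, and thus which shapes a descent distribution can have. The goal of this paper is to show that every log-concave shape occurs in the limit. We neither prove nor disprove Conjecture~\ref{conj:brenti}. What we prove is its converse, so that the conjecture becomes a complete description of the closure of the set of descent distributions.

\section{Log-concave distributions}

\subsection{Distributions and tilts}

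By a {\em distribution} we mean a nonnegative sequence $p=(p_j)_{j\in\Z}$ with sum $1$. A nonnegative sequence is {\em log-concave} if its support is an interval and $p_j^2\ge p_{j-1}p_{j+1}$ for all $j$. Equivalently, $p_ip_{j+1}\le p_{i+1}p_j$ for all $i<j$, so this property is preserved under limits. On the support of a log-concave sequence, the {\em ratios} $p_j/p_{j-1}$ are weakly decreasing.

We compare distributions in total variation and up to translation, by setting
$$\dist(p,p')=\inf_{c\in\Z}\sum_j|p_j-p'_{j+c}|.$$
This function satisfies the triangle inequality. Given a nonnegative sequence $a=(a_k)$ and $x>0$ with $0<\sum_ka_kx^k<\infty$, the {\em tilt} of $a$ by $x$ is the distribution $\mu(a,x)$ proportional to $(a_kx^k)$. Tilting preserves log-concavity. Writing $w(P)=(w_k(P))$, the distribution of $\des$ on a uniformly random linear extension is $\mu(w(P),1)$.

\begin{lemma}\label{lem:ratios}
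Let $p,p^{(1)},p^{(2)},\dots$ be log-concave distributions, where $p$ has support $\Z$. If for each $j$ the ratio $p^{(i)}_j/p^{(i)}_{j-1}$ is eventually defined and tends to $p_j/p_{j-1}$, then $\dist(p^{(i)},p)\to0$.
\end{lemma}

\begin{proof}
Some ratio of $p$ is larger than $1$ and some ratio is smaller than $1$. For large $i$, the corresponding ratios of $p^{(i)}$ are bounded away from $1$ on the same sides. By log-concavity, the sequences $(p^{(i)}_j/p^{(i)}_0)_j$ are then dominated by one summable sequence. They converge pointwise to $(p_j/p_0)_j$, so dominated convergence gives the result.
\end{proof}

\subsection{Order polynomials and $\gamma$-vectors}

Let $P$ be naturally labeled with $n\ge1$ elements, and let $\Omega_P(m)$ be the number of order-preserving maps $P\to\{0,1,\dots,m\}$. We regard $\Omega_P$ as a sequence indexed by $m\ge0$. By~\cite[Sec.~3.15]{ec1},
\begin{equation}\label{eq:omega}
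\sum_{m\ge0}\Omega_P(m)\,t^m=\frac{W_P(t)}{(1-t)^{n+1}}.
\end{equation}
The sequence $\Omega_P$ is log-concave for every $P$; see~\cite{brenti,cpp}. If $P$ is also graded, then Br\"and\'en~\cite{branden_sign} proved that
\begin{equation}\label{eq:gamma}
W_P(t)=\sum_k\gamma_k(P)\,t^k(1+t)^{s-2k}\qquad\text{with all }\gamma_k(P)\ge0,
\end{equation}
where $s=\deg W_P\le n-1$. The sequence $\gamma(P)=(\gamma_k(P))$ is the {\em $\gamma$-vector} of $P$. Under a small tilt, these three sequences are hard to tell apart.

\begin{lemma}\label{lem:three}
If $P$ is naturally labeled and graded with $n$ elements, and $0<x<1$, then both $\mu(w(P),x)$ and $\mu(\gamma(P),x)$ are at distance at most $4nx$ from $\mu(\Omega_P,x)$.
\end{lemma}

\begin{proof}
Equations~\eqref{eq:omega} and~\eqref{eq:gamma} give $\gamma_k(P)\le w_k(P)\le\Omega_P(k)$ for all $k$. Since $1+x\le(1-x)^{-1}$, they also give
$$\sum_k\gamma_k(P)x^k\ge(1-x)^{2n}\sum_k\Omega_P(k)x^k\ge(1-2nx)\sum_k\Omega_P(k)x^k.$$
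If $0\le a_k\le b_k$ have sums $A\le B$, then $\sum_k|a_k/A-b_k/B|\le2(1-A/B)$. The bound follows.
\end{proof}

\section{Main results}

Our first theorem concerns the uniform measure on linear extensions.

\begin{theorem}\label{thm:labeled}
For every log-concave distribution $p$ and every $\varepsilon>0$, there is a labeled poset $P$ with
$$\dist\bigl(\mu(w(P),1),\,p\bigr)<\varepsilon.$$
\end{theorem}

Thus Conjecture~\ref{conj:brenti} holds if and only if the limits of descent distributions are precisely the log-concave distributions.

Theorem~\ref{thm:labeled} cannot hold for naturally labeled graded posets, whose descent distributions are symmetric by equation~\eqref{eq:gamma}. Our second theorem says that a tilt removes this obstruction, and that no other one remains.

\begin{theorem}\label{thm:graded}
For every log-concave distribution $p$ and every $\varepsilon>0$, there is a naturally labeled graded poset $P$ and a number $0<x<\varepsilon/|P|$ such that each of
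$$\mu(w(P),x),\qquad\mu(\gamma(P),x),\qquad\mu(\Omega_P,x)$$
is at distance less than $\varepsilon$ from $p$.
\end{theorem}

In this setting the converse is known, since $\Omega_P$ is log-concave and Lemma~\ref{lem:three} applies. We obtain an unconditional characterization.

\begin{corollary}\label{cor:exact}
For a distribution $p$, the following are equivalent, where limits are taken with respect to $\dist$:
\begin{enumerate}[(i)]
\item $p$ is log-concave;
\item $p$ is a limit of tilts $\mu(\Omega_{P_i},x_i)$ of order polynomials;
\item $p$ is a limit of tilts $\mu(w(P_i),x_i)$, with $P_i$ naturally labeled and graded and $|P_i|\,x_i\to0$;
\item $p$ is a limit of tilts $\mu(\gamma(P_i),x_i)$, under the same conditions.
\end{enumerate}
\end{corollary}

These statements are analogues of the theorems of Shephard~\cite{shephard} and Huh~\cite{huh}, which say that log-concavity is essentially the only constraint on the mixed volumes of two convex bodies, and on the classes of subvarieties of a product of two projective spaces. Our constructions are different from theirs. The idea of letting long chains tend to infinity to simplify $W_P$ goes back to Br\"and\'en's counterexample~\cite{branden_counter}.

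\section{The constructions}

We prove Theorem~\ref{thm:labeled} in two steps. In Section~\ref{sec:chain}, we convert the position of a marked element in a linear extension into the number of descents of a larger poset. In Section~\ref{sec:forest}, we build a poset in which this position has prescribed ratios. Theorem~\ref{thm:graded} needs a separate construction, given in Section~\ref{sec:rulers}.

\subsection{Turning positions into descents}\label{sec:chain}

Let $Q$ be a labeled poset with a marked element $z$ and $D$ other elements. Let $N_k$ be the number of linear extensions of $Q$ in which exactly $k$ elements precede $z$, and let
$$V_k=\frac{N_k}{k!\,(D-k)!}\qquad(0\le k\le D).$$

\begin{definition}\label{def:Qab}
For $a,b\ge1$, let $Q[a,b]$ be the labeled poset generated by $Q$ and a chain
$$\alpha_1\prec\dots\prec\alpha_a\prec z\prec\beta_1\prec\dots\prec\beta_b.$$
The new elements are integers smaller than all elements of $Q$, chosen so that $\alpha_1<\dots<\alpha_a$ and $\beta_1>\dots>\beta_b$.
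\end{definition}

\begin{lemma}\label{lem:chain}
Let $\xi>0$. If $a,b\to\infty$ with $a/b\to\xi$, then $t^{-b}\,b^{-D}\,W_{Q[a,b]}(t)$ is a polynomial of degree at most $D$ that converges coefficientwise to
$$\sum_{k=0}^DV_k\,\xi^k\,t^k.$$
\end{lemma}

\begin{proof}
The word $\alpha_1\dots\alpha_a\,z\,\beta_1\dots\beta_b$ has $b$ descents. Every linear extension of $Q[a,b]$ is obtained from it by inserting $D$ letters, and each insertion raises the number of descents by $0$ or $1$. This proves the claim about the degree.

Fix a linear extension $\sigma z\tau$ of $Q$, where $\sigma$ has length $k$. The linear extensions of $Q[a,b]$ that restrict to it consist of a shuffle of $\sigma$ with $\alpha_1\dots\alpha_a$, then $z$, then a shuffle of $\tau$ with $\beta_1\dots\beta_b$. There are $\binom{a+k}{k}\binom{b+D-k}{D-k}$ of them. Call one {\em sparse} if every letter of $\sigma$ has two $\alpha$s as its neighbors, and every letter of $\tau$ has two $\beta$s as its neighbors. There are $\binom{a-1}{k}\binom{b-1}{D-k}$ sparse ones. Both counts equal
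$$\left(\frac{\xi^k}{k!\,(D-k)!}+o(1)\right)b^D,$$
so the linear extensions that are not sparse contribute nothing to the limit.

Placing a larger letter between $\alpha_i<\alpha_{i+1}$ creates one new descent. Placing a larger letter between $\beta_i>\beta_{i+1}$ only moves an existing descent. Hence every sparse linear extension above has exactly $b+k$ descents. Summing over $\sigma z\tau$ finishes the proof.
\end{proof}

For example, let $Q$ consist of a chain $c_1\prec c_2\prec c_3$ and an element $z\prec c_3$. Then $(N_0,\dots,N_3)=(1,1,1,0)$, and for $\xi=1$ the limit is $\frac16(1+3t+3t^2)$. This polynomial has nonreal zeros, so $Q[b,b]$ is a counterexample to the Neggers--Stanley conjecture for all large $b$.

\subsection{Prescribing the ratios}\label{sec:forest}

Let $p$ be a log-concave distribution with support $\{0,\dots,d\}$, where $d\ge1$, and with ratios $r_1\ge\dots\ge r_d$. For an integer $H\ge1$, let $m_j=\lfloor H/r_j\rfloor$, so that $m_1\le\dots\le m_d$.

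\begin{definition}\label{def:QH}
Let $Q_H$ be the poset, labeled arbitrarily, with elements
$$z,\qquad c_1,\dots,c_d,\qquad e_1,\dots,e_{m_d},\qquad f_1,\dots,f_H,$$
generated by the following relations:
\begin{enumerate}[(1)]
\item $c_1\prec c_2\prec\dots\prec c_d$;
\item $e_i\prec z$ for all $i$, and $e_i\prec c_j$ whenever $i\le m_j$;
\item $z\prec f_i$ and $c_d\prec f_i$ for all $i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:forest}
For $Q_H$ with marked element $z$, we have $V_k=0$ unless $m_d\le k\le m_d+d$, and
$$\frac{V_{m_d+j}}{V_{m_d+j-1}}=\frac{H+d-j+1}{m_j+j}\qquad(1\le j\le d).$$
In particular, these ratios tend to $r_j$ as $H\to\infty$.
\end{lemma}

\begin{proof}
In a linear extension of $Q_H$, the elements to the left of $z$ are all the $e_i$, together with $c_1,\dots,c_j$ for some $0\le j\le d$. They form a subposet in which every element is covered by at most one other. There are $m_i+i$ elements weakly below $c_i$, and the $e_i$ are minimal. By the hook length formula for forests~\cite[Sec.~5.1.4, Ex.~20]{knuth}, this subposet has
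$$\frac{(m_d+j)!}{\prod_{i=1}^j(m_i+i)}$$
linear extensions. To the right of $z$ we must have $c_{j+1}\dots c_d$ followed by the $f_i$ in any order, which gives $H!$ possibilities. Since $D=m_d+d+H$, we get
$$V_{m_d+j}=\frac{H!}{(H+d-j)!\,\prod_{i=1}^j(m_i+i)},$$
and the formula for the ratios follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labeled}]
Restricting $p$ to a long finite interval, renormalizing and translating, we may assume that its support is $\{0,\dots,d\}$. If $d=0$, take $P$ to be a chain. Otherwise, by Lemma~\ref{lem:forest}, we can fix $H$ so that the distribution proportional to $(V_k)$ is within $\varepsilon/2$ of $p$. By Lemma~\ref{lem:chain} with $\xi=1$, the descent distribution of $P=Q_H[b,b]$ is within $\varepsilon/2$ of that distribution when $b$ is large.
\end{proof}

\subsection{Graded posets}\label{sec:rulers}

The chain in Definition~\ref{def:Qab} is not naturally labeled, and it is much longer than the chains beside it. For graded posets we instead control $\Omega_P$. The idea is that, under a suitable tilt, a large antichain forces a definite difference between the values of the two elements that enclose it. By stacking antichains we build two rulers, one fixed at the bottom and one at the top. They slide past each other as $m$ grows, and chains attached to both rulers record the displacement.

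Fix an integer $\ell\ge1$, and let
$$\theta=\left(\frac{\ell+1}{\ell+2}\right)^{\ell+2},\qquad
\phi_\epsilon(g)=(g+1)^{\ell+2+\epsilon}\,\theta^{\,g}\quad\text{for }\epsilon\in\{-1,0,1\}\text{ and integers }g\ge0.$$

\begin{lemma}\label{lem:max}
The function $\phi_{-1}$ attains its maximum only at $\ell$, the function $\phi_1$ only at $\ell+1$, and the function $\phi_0$ exactly at $\ell$ and $\ell+1$.
\end{lemma}

\begin{proof}
The quotient $\phi_\epsilon(g+1)/\phi_\epsilon(g)=\bigl(\frac{g+2}{g+1}\bigr)^{\ell+2+\epsilon}\theta$ is strictly decreasing in $g$. At $g=\ell$ it equals $\bigl(\frac{\ell+2}{\ell+1}\bigr)^\epsilon$, which settles the case $\epsilon=0$. The sequence $E_g=\bigl(\frac{g+2}{g+1}\bigr)^{g+2}$ is strictly decreasing, and $\theta=1/E_\ell$. For $\epsilon=-1$, the quotient at $g=\ell-1$ is $E_{\ell-1}/E_\ell>1$. For $\epsilon=1$, the quotient at $g=\ell+1$ is $E_{\ell+1}/E_\ell<1$.
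\end{proof}

\begin{definition}\label{def:ruler}
Let $K\ge1$. The {\em ruler} of a word $\epsilon_1\dots\epsilon_R$ over $\{-1,0,1\}$ is the ordinal sum
$$B_1\oplus\{u_1\}\oplus B_2\oplus\{u_2\}\oplus\dots\oplus\{u_{R-1}\}\oplus B_R,$$
where $B_i$ is an antichain of size $(\ell+2+\epsilon_i)K$. We call $u_i$ its $i$th {\em joint}.
\end{definition}

\begin{definition}\label{def:PMK}
Fix integers $n_0,\dots,n_d\ge0$ and $M>d$, and let $R=4M+d$. The poset $P_{M,K}$ consists of the following, with a natural labeling:
\begin{enumerate}[(1)]
\item the ruler of the word $(-1)^M\,1^{M+d}\,0^{2M}$, with joints $u_i$, where exponents denote repetition;
\item the ruler of the word $0^{2M}\,(-1)^{M+d}\,1^M$, with joints $u'_i$;
\item for each $0\le q\le d$, a collection of $n_q$ disjoint chains with $L_q=4M+2q-1$ elements each, whose top elements are covered by both $u_{2M+q}$ and $u'_{2M+q}$.
\end{enumerate}
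\end{definition}

In each ruler, give rank $2i-1$ to the elements of the $i$th antichain and rank $2i$ to the $i$th joint. Give ranks $1,\dots,L_q$ to the elements of each chain in~(3). Then every cover relation raises the rank by one, all minimal elements have rank $1$, and all maximal elements have rank $2R-1$. Hence $P_{M,K}$ is graded.

\begin{lemma}\label{lem:K}
Let $0<\xi<1$ and $x_K=\xi\theta^{2K}$. As $K\to\infty$, the distribution $\mu(\Omega_{P_{M,K}},x_K)$ converges to $\mu(\omega,\xi)$, where $\omega$ is the sequence supported on $d-M\le j\le M$ given by
\begin{equation}\label{eq:omegaj}
\omega_j=\binom{2M}{M+j-d}\binom{2M}{M+j}\prod_{q=0}^d\binom{(2M+q)\ell+M+\min(j,q)+L_q}{L_q}^{n_q}.
\end{equation}
\end{lemma}

\begin{proof}
Consider an order-preserving map $P_{M,K}\to\{0,\dots,m\}$. Let $y_i$ and $y'_i$ be its values at $u_i$ and $u'_i$, with $y_0=y'_0=0$ and $y_R=y'_R=m$. Let $g_i=y_i-y_{i-1}$ and $g'_i=y'_i-y'_{i-1}$. The vectors $g$ and $g'$ are arbitrary nonnegative integer vectors of length $R$ with sum $m$.

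Once $g$ and $g'$ are fixed, each element in the $i$th antichain of the first ruler independently takes one of $g_i+1$ values, and similarly for the second ruler. The chains can be mapped in
$$\Pi(g,g')=\prod_{q=0}^d\binom{\min(y_{2M+q},\,y'_{2M+q})+L_q}{L_q}^{n_q}$$
ways. Write $\epsilon_1\dots\epsilon_R$ and $\epsilon'_1\dots\epsilon'_R$ for the two words, and let $\Phi(g,g')=\prod_{i=1}^R\phi_{\epsilon_i}(g_i)\,\phi_{\epsilon'_i}(g'_i)$. Since $g$ and $g'$ both have sum $m$, the function $\Phi$ contains the factor $\theta^{2m}$, and so
$$\Omega_{P_{M,K}}(m)\,x_K^m=\xi^m\sum_{g,g'}\Phi(g,g')^K\,\Pi(g,g').$$

Let $C$ be the product of the maxima of the $2R$ factors of $\Phi$, and divide the last equation by $C^K$. Each term on the right is then weakly decreasing in $K$. It is constant if $\Phi(g,g')=C$, and it tends to $0$ otherwise. For $K=1$, the sum over all $m$ is finite, because $x_1<1$ and the order polynomial grows polynomially. By dominated convergence, the sequence $C^{-K}\Omega_{P_{M,K}}(m)\,x_K^m$ converges in $\ell^1$ to the sequence whose $m$th term is $\xi^m\sum\Pi(g,g')$, summed over the pairs with $\Phi(g,g')=C$.

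By Lemma~\ref{lem:max}, these are the pairs in which every letter $-1$ has gap $\ell$, every letter $1$ has gap $\ell+1$, and every letter $0$ has gap $\ell$ or $\ell+1$. Write $m=R\ell+2M+j$. The first word has $M+d$ letters equal to $1$, so exactly $M+j-d$ of its $2M$ zeros must have gap $\ell+1$. The second word has $M$ letters equal to $1$, so exactly $M+j$ of its $2M$ zeros must have gap $\ell+1$. These choices give the first two factors in equation~\eqref{eq:omegaj}. For all such choices and all $0\le q\le d$,
$$y_{2M+q}=(2M+q)\ell+M+q\qquad\text{and}\qquad y'_{2M+q}=(2M+q)\ell+M+j.$$
Thus $\Pi(g,g')$ is the remaining product in equation~\eqref{eq:omegaj}.
\end{proof}

\begin{lemma}\label{lem:M}
The sequence $\omega$ is log-concave. Let $\kappa=\frac{2\ell+5}{2\ell+1}$. For each fixed $j\in\Z$,
$$\lim_{M\to\infty}\frac{\omega_j}{\omega_{j-1}}=\prod_{\substack{0\le q\le d\\ q\ge j}}\kappa^{\,n_q}.$$
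\end{lemma}

\begin{proof}
The first two factors in equation~\eqref{eq:omegaj} are log-concave in $j$, and their ratios tend to $1$. The binomial coefficient indexed by $q$ has ratio $1$ when $j>q$. When $j\le q$, its ratio is
$$1+\frac{4M+2q-1}{(2M+q)\ell+M+j},$$
which exceeds $1$, decreases with $j$, and tends to $1+\frac{4}{2\ell+1}=\kappa$ as $M\to\infty$. So every factor is log-concave, and the limit is as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
As before, we may replace $p$ by a nearby log-concave distribution with support $\{0,\dots,d\}$. Now extend it by setting $p_{-i}=p_0\xi^i$ and $p_{d+i}=p_d\xi^i$ for $i\ge1$, and renormalize. For small $\xi\in(0,1)$, the result is log-concave and close to the original. We may therefore assume that $p$ has support $\Z$, and that its ratios $r_j$ satisfy $r_j=1/\xi$ for $j\le0$ and $r_j=\xi$ for $j>d$.

We choose the parameters in the order $\ell$, $M$, $K$. For a given $\ell$, let
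$$h_j=\lfloor\log_\kappa(r_j/\xi)\rfloor\quad(j\in\Z),\qquad n_q=h_q-h_{q+1}\quad(0\le q\le d).$$
The integers $h_j$ are weakly decreasing, constant for $j\le0$, and zero for $j>d$. Hence $n_q\ge0$, and the limit in Lemma~\ref{lem:M} equals $\kappa^{h_j}$. Since $r_j/\kappa<\xi\kappa^{h_j}\le r_j$ and $\kappa\to1$ as $\ell\to\infty$, for large $\ell$ there is a log-concave distribution $p'$ with ratios $\xi\kappa^{h_j}$. By Lemma~\ref{lem:ratios}, we can fix $\ell$ so that $\dist(p',p)<\varepsilon/4$.

By Lemmas~\ref{lem:M} and~\ref{lem:ratios}, we can next fix $M$ so that $\dist(\mu(\omega,\xi),p')<\varepsilon/4$. Finally, take $P=P_{M,K}$ and $x=x_K$ with $K$ large. By Lemma~\ref{lem:K}, the distance from $\mu(\Omega_P,x)$ to $\mu(\omega,\xi)$ is less than $\varepsilon/4$. Since $|P|$ grows linearly in $K$ while $x$ decays exponentially, we also have $4|P|x<\varepsilon/4$. Lemma~\ref{lem:three} now gives the statements for $w(P)$ and $\gamma(P)$.
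\end{proof}

\section{Consequences}

\subsection{Inequalities}

The main theorems rule out every local homogeneous inequality that does not already follow from log-concavity. Give the variable $a_j$ weight $j$, and call a polynomial $F(a_0,\dots,a_d)$ {\em isobaric} if all its monomials have the same total weight.

\begin{corollary}\label{cor:ineq}
Let $F(a_0,\dots,a_d)$ be a homogeneous real polynomial that is negative at some log-concave sequence. Then $F(w_k(P),\dots,w_{k+d}(P))<0$ for some labeled poset $P$ and some $k$. If $F$ is also isobaric, then $P$ can be taken to be naturally labeled and graded, and the same holds with $\gamma(P)$ or $\Omega_P$ in place of $w(P)$.
\end{corollary}

\begin{proof}
Normalize the sequence to a distribution $p$, and apply Theorem~\ref{thm:labeled} or~\ref{thm:graded} and the continuity of $F$. Normalizing multiplies a homogeneous polynomial by a positive constant, and tilting does the same to an isobaric one.
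\end{proof}

For example, the third-order Tur\'an expression
$$4(a_1^2-a_0a_2)(a_2^2-a_1a_3)-(a_1a_2-a_0a_3)^2$$
is negative at $(2,2,2,1)$, and the Toeplitz minor $\det(a_{2+j-i})_{1\le i,j\le3}$ is negative at $(0,1,1,1,0)$. So both are negative on consecutive coefficients of the descent polynomial of some graded poset, although the minor is nonnegative for every real-rooted polynomial with nonnegative coefficients.

In the other direction, Lemma~\ref{lem:chain} shows how much a proof of Conjecture~\ref{conj:brenti} would have to contain. Stanley~\cite{stanley_af} used the Aleksandrov--Fenchel inequality to prove that the numbers $N_k$ from Section~\ref{sec:chain} satisfy $N_k^2\ge N_{k-1}N_{k+1}$. The unimodality part of the conjecture alone would give another proof. To remove the factorials we pad $Q$ with long chains, as in~\cite[Sec.~6.2.1]{leake}.

\begin{proposition}\label{prop:stanley}
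If $W_P$ is unimodal for all labeled posets $P$, then Stanley's inequality follows.
\end{proposition}

\begin{proof}
Suppose that $N_k^2<N_{k-1}N_{k+1}$ for some $Q$ and $z$. Add a chain of $H$ elements below all of $Q$, and another above all of $Q$. For the new poset $Q'$,
$$V_{H+i}=\frac{N_i}{(H+i)!\,(H+D-i)!},$$
so $V_{H+k}^2<V_{H+k-1}V_{H+k+1}$ when $H$ is large. With $\xi=\sqrt{V_{H+k-1}/V_{H+k+1}}$, the term $V_i\xi^i$ at $i=H+k$ is strictly smaller than both of its neighbors. By Lemma~\ref{lem:chain}, the descent polynomial of $Q'[\lfloor\xi b\rfloor,b]$ is not unimodal for large $b$.
\end{proof}

\subsection{Limit laws}

If $W_P$ were always real-rooted, the number of descents would be asymptotically normal whenever its variance tends to infinity. Instead, all log-concave laws occur, including the uniform and exponential laws.

\begin{corollary}\label{cor:laws}
For every log-concave probability density $f$ on $\R$, there are labeled posets $P_N$ and integers $c_N$ such that, for $\pi$ uniform in $\cL(P_N)$, the variable $(\des(\pi)-c_N)/N$ converges in distribution to the law with density $f$.
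\end{corollary}

\begin{proof}
The distribution $p_j=\int_{j/N}^{(j+1)/N}f$ is log-concave, because convolutions of log-concave functions are log-concave. Apply Theorem~\ref{thm:labeled} to it with $\varepsilon=1/N$.
\end{proof}

We end by showing that asymptotic normality fails for natural labelings too, without any tilt. Let $P_N$ be the ordinal sum of an $N$-element antichain, an element $z$ and an $N$-element chain, together with a second chain $b_1\prec\dots\prec b_{2N}$ and the relation $z\prec b_{N+1}$. Label $P_N$ naturally, with the $b_i$ largest.

\begin{proposition}\label{prop:natural}
For $\pi$ uniform in $\cL(P_N)$, the variable $(\des(\pi)-5N/4)/\sqrt N$ converges in distribution to $\frac18|Z|+vZ'$, where $Z,Z'$ are independent standard normal variables and $v\ge0$ is a constant. This limit is not normal.
\end{proposition}

\begin{proof}
Write $\pi=\sigma z\tau$, and let $J\le N$ be the number of letters $b_i$ in $\sigma$. The probability that $J=j$ is proportional to $\binom{N+j}{N}\binom{3N-j}{N}$. This sequence is log-concave. For $i=O(\sqrt N)$, its term at $N-i-1$ divided by its term at $N-i$ is $1-i/N+O(1/N)$. Hence $(N-J)/\sqrt N$ converges in distribution to $|Z|$.

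Given $J=j$, the words $\sigma$ and $\tau$ are independent, and $\des(\pi)-\des(\sigma)-\des(\tau)$ is bounded. Identifying the letters of each chain, we may view them as uniformly random permutations of multisets. The multiplicities are $1,\dots,1,j$ with $N$ ones for $\sigma$, and $N,\,2N-j$ for $\tau$. A random permutation of a multiset of size $n$ with multiplicities $\nu_1,\nu_2,\dots$ has $(n^2-\sum\nu_i^2)/2n$ descents on average. So the conditional mean of $\des(\sigma)+\des(\tau)$ is
$$2N-\frac{N^2+N}{2(N+j)}-\frac{N^2}{3N-j}=\frac{5N}{4}+\frac{N-j}{8}+O\left(1+\frac{(N-j)^2}{N}\right).$$

Descent polynomials of multisets are real-rooted~\cite{simion}. Thus the number of descents of each word is a sum of at most $n$ independent Bernoulli variables, where $n$ is the length of the word, and its variance is at most $n$. This variance is determined by probabilities of patterns in at most four positions, so it is a polynomial in $N$ and $j$ divided by $n^2(n-1)^2(n-2)(n-3)$. The bound on the variance forces the numerator to have degree at most $7$. Therefore the variance divided by $N$ has a limit as $N\to\infty$ with $j/N\to1$.

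By the central limit theorem for sums of independent Bernoulli variables, the conditionally centered variable $\des(\sigma)+\des(\tau)$, divided by $\sqrt N$, converges to the same law $vZ'$ along every sequence with $j/N\to1$. Together with the limit for $J$, this proves the convergence. The limit is not normal, because its third cumulant is that of $\frac18|Z|$, which is nonzero.
\end{proof}

\end{document}
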